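\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mfo}{\mathfrak{o}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\M}{M}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\title[Regular representations and symmetric matrices]{Symmetric matrices and the regular representations of $\GL_N$ over finite local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mfo$ be the valuation ring of a non-Archimedean local field, with maximal ideal $\mfp$. Stasinski and Stevens constructed all the regular representations of $\GL_N(\mfo/\mfp^r)$, $r\geq2$. The hard step, which occurs for odd $r$, is to extend a Heisenberg representation to its stabiliser.

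We give a short, self-contained proof of their theorem, valid in every residue characteristic. The extension is obtained from a Frobenius--Schur inequality, applied to an anti-involution which fixes the centraliser of a regular matrix pointwise. It comes down to the fact that there are $q^{N(N+1)/2}$ symmetric $N\times N$ matrices over $\F_q$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mfo$ be the valuation ring of a non-Archimedean local field, let $\mfp$ be its maximal ideal, and let $\F_q=\mfo/\mfp$ have characteristic $p$. Put $\mfo_r=\mfo/\mfp^r$, $\mfg_r=\M_N(\mfo_r)$ and $G_r=\GL_N(\mfo_r)$. We fix $r\geq2$, and write $l=\lceil r/2\rceil$, $l'=\lfloor r/2\rfloor$, and $K^i=1+\mfp^i\mfg_r$ for $1\leq i\leq r$. The group $K^l$ is abelian, and its characters $\psi_\beta$ are indexed by matrices $\beta\in\mfg_r$, taken modulo $\mfp^{l'}$. A matrix $\beta$ is \emph{regular} if its image in $\mfg_1$ has a centraliser of dimension $N$. An irreducible representation of $G_r$ is \emph{regular} if it contains $\psi_\beta$ for some regular $\beta$.

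For even $r$, the regular representations were found by Shintani \cite{Shintani} and again by Hill \cite{Hill}. For odd $r$, one has to show that certain representations of dimension
\[
d=q^{N(N-1)/2}
\]
extend to the stabiliser $S$ of $\psi_\beta$. After partial results of Hill \cite{Hill,Hill-ss} and Takase \cite{Takase}, this was done for $p\neq2$ by Krakovski, Onn and Singla \cite{KOS}, whose method involves a truncated exponential map, and for all $p$ by Stasinski and Stevens \cite{SS}. The proof in \cite{SS} attaches a parahoric subalgebra to $\beta$, constructs a second Heisenberg representation from its filtration, and induces this to a Sylow $p$-subgroup of $S$. It then passes to $S$ by two general extension theorems from character theory. These are the only two proofs for arbitrary regular $\beta$ that we know of. They are compared in the survey \cite{Survey}, and \cite[Section~1]{Chen} has a recent account of the subject.

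The purpose of this paper is to prove the main theorem of \cite{SS} by a count which takes place in $S$ itself. Let $n_1,\dots,n_s$ be the dimensions of the irreducible representations of $S$ containing $\psi_\beta$. It is standard that $n_i\geq d$ and $\sum n_i^2=[S:K^l]$. We observe that a form of matrix transposition acts on a set of representatives for $S/K^l$ and fixes exactly one in $d$ of them. This gives $\sum n_i\geq[S:K^l]/d$. Hence every $n_i$ equals $d$, and the theorem follows. No parahoric subgroups, Sylow subgroups, Weil representations or extension theorems are needed. The argument does not depend on $p$, or on how the characteristic polynomial of $\beta$ factorises.

The ingredients are classical, and we prove them in the form in which they are used. That a matrix is conjugate to its transpose by a symmetric matrix goes back to Frobenius; see Taussky and Zassenhaus \cite{TZ}. The lower bound for $\sum n_i$ is a variant of the twisted Frobenius--Schur theorem of Kawanaka and Matsuyama \cite{KM}, and its proof by taking the trace of an anti-involution is well known (cf.~\cite{LM}). Gow \cite{Gow} and Klyachko \cite{Klyachko} showed that the character degrees of $G_1$ add up to the number of symmetric matrices in $G_1$. For $r>1$ this identity can fail; see \cite[Section~1.2]{Levy}. The chain of subgroups that we use, and the statement of the theorem, are taken from \cite{SS}. What appears to be new is the use of such a count to solve the extension problem.

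\subsection*{Organisation of the paper}
Section~\ref{sec:regular} contains the linear algebra of regular matrices. In Section~\ref{sec:chars} we recall the characters $\psi_\beta$ and prove the Frobenius--Schur inequality. The construction is carried out in Section~\ref{sec:construction}, where the key step is Lemma~\ref{lem:dimension} and the main result is Theorem~\ref{thm:main}. Two consequences are noted in Section~\ref{sec:remarks}.

\subsection*{Notation and conventions}
We fix a generator $\varpi$ of $\mfp$. For $x\in\mfg_r$, we write $\bar x$ for its image in $\mfg_1$ and $x^t$ for its transpose. Commutators are $[g,h]=ghg^{-1}h^{-1}$. Note that
\begin{equation}\label{eq:cosets}
gK^i=g+\mfp^i\mfg_r\qquad\text{for }g\in G_r.
\end{equation}
An \emph{anti-involution} of a group or an algebra is a map $x\mapsto x^*$ with $(xy)^*=y^*x^*$ and $x^{**}=x$. For an algebra it is also required to be linear.

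All representations are complex and are taken up to isomorphism. If $K$ is a subgroup of a finite group $G$ and $\lambda$ is an irreducible representation of $K$, then $\Irr(G\mid\lambda)$ denotes the set of irreducible representations of $G$ whose restriction to $K$ contains $\lambda$. This set is non-empty, by Frobenius reciprocity. Beyond the basic representation theory of finite groups, we use only the Clifford correspondence \cite[(6.2), (6.11)]{Isaacs}: if $K$ is normal and $G_\lambda$ is the stabiliser of $\lambda$, then every member of $\Irr(G_\lambda\mid\lambda)$ restricts to a multiple of $\lambda$, and induction is a bijection from $\Irr(G_\lambda\mid\lambda)$ to $\Irr(G\mid\lambda)$.

\section{Regular elements and transposition}\label{sec:regular}

Throughout the paper $\beta\in\mfg_r$ is regular, and we put
\[
A=\mfo_r[\beta],\qquad C=C_{G_r}(\beta).
\]
By the rational canonical form, regularity means that $\bar\beta$ has a cyclic vector. Lift such a vector to $v\in V=\mfo_r^N$. Then $v,\beta v,\dots,\beta^{N-1}v$ is a basis of $V$, because it is one modulo $\mfp$. In particular, $a\mapsto av$ is a bijection $A\to V$. The following lemma is well known (cf.~\cite[Section~3]{Hill}).

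\begin{lem}\label{lem:centraliser}
The group $C$ is contained in $A$, and so is abelian. For $1\leq i\leq r$, an element of $G_r$ commutes with $\beta$ modulo $\mfp^i$ if and only if it lies in $CK^i$.
\end{lem}

\begin{proof}
Suppose that $g\in G_r$ commutes with $\beta$ modulo $\mfp^i$, and choose $a\in A$ with $av=gv$. Then $g\beta^jv\equiv\beta^jgv=a\beta^jv$ for all $j$, so $g\equiv a\pmod{\mfp^i}$. Hence $a$ is invertible, $a\in C$ and $g\in aK^i$. The converse is clear, and the case $i=r$ shows that $C\subseteq A$.
\end{proof}

\begin{lem}\label{lem:T}
There is a symmetric matrix $T\in G_r$ such that $a^tT=Ta$ for all $a\in A$.
\end{lem}

\begin{proof}
Let $\phi:V\to\mfo_r$ be the coefficient of $\beta^{N-1}v$ in the above basis. Define a symmetric bilinear form on $V$ by $\langle av,bv\rangle=\phi(abv)$, for $a,b\in A$. Every element of $A$ is self-adjoint for this form. The value $\langle\beta^iv,\beta^jv\rangle$ is $0$ if $i+j<N-1$ and $1$ if $i+j=N-1$, so the Gram matrix in this basis has determinant $\pm1$. Take $T$ to be the Gram matrix in the standard basis of $V$.
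\end{proof}

We fix such a $T$ and define
\[
x^*=T^{-1}x^tT\qquad\text{for }x\in\mfg_r.
\]
As $T$ is symmetric, this is an anti-involution of $\mfg_r$. It preserves the trace and each of the groups $K^i$, and it satisfies
\begin{equation}\label{eq:star}
a^*=a\quad\text{for }a\in A,\qquad\quad(T^{-1}m)^*=T^{-1}m^t\quad\text{for }m\in\mfg_r.
\end{equation}

\section{Characters and degree sums}\label{sec:chars}

Fix an additive character $\psi$ of $\mfo_r$ which is non-trivial on $\mfp^{r-1}$, and hence on every non-zero ideal. Testing against multiples of matrix units shows that, for $y\in\mfg_r$,
\begin{equation}\label{eq:duality}
\psi(\tr(yx))=1\ \text{ for all }x\in\mfp^i\mfg_r\quad\Longleftrightarrow\quad y\in\mfp^{r-i}\mfg_r.
\end{equation}
Since $2l\geq r$, the map $x\mapsto1+x$ is an isomorphism $\mfp^l\mfg_r\to K^l$. Thus
\[
\psi_y(1+x)=\psi(\tr(yx))
\]
defines a character of $K^l$. By \eqref{eq:duality} and a comparison of orders, $y\mapsto\psi_y$ identifies $\mfg_r/\mfp^{l'}\mfg_r$ with the character group of $K^l$. For $g\in G_r$ and $k\in K^l$ we have $\psi_\beta(gkg^{-1})=\psi_{g^{-1}\beta g}(k)$. So, by Lemma~\ref{lem:centraliser}, the stabiliser of $\psi_\beta$ in $G_r$ is
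\[
S=CK^{l'}.
\]

We will apply the following general lemma to $S$, $K^l$ and $\psi_\beta$.

\begin{lem}\label{lem:FS}
Let $K$ be a normal subgroup of a finite group $G$, and let $\lambda:K\to\CC^\times$ be a homomorphism stabilised by $G$. Let $*$ be an anti-involution of $G$ such that $K^*=K$ and $\lambda(k^*)=\lambda(k)$ for all $k\in K$. Suppose that $X$ is a set of representatives for $G/K$ with $X^*=X$. Then
\[
\sum_{\rho\in\Irr(G\mid\lambda)}(\dim\rho)^2=|X|,\qquad
\sum_{\rho\in\Irr(G\mid\lambda)}\dim\rho\ \geq\ |\{x\in X\mid x^*=x\}|.
\]
\end{lem}

\begin{proof}
The element $e=|K|^{-1}\sum_{k\in K}\lambda(k)^{-1}k$ is a central idempotent of $\CC[G]$. It acts as the identity on the members of $\Irr(G\mid\lambda)$ and as zero on the other irreducible representations, so
\[
B:=\CC[G]e\cong\prod_{\rho\in\Irr(G\mid\lambda)}\M_{\dim\rho}(\CC).
\]
The elements $xe$, for $x\in X$, span $B$ and have disjoint non-empty supports. They therefore form a basis, which proves the first formula.

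Extend $*$ linearly to $\CC[G]$. Then $e^*=e$ and $(xe)^*=x^*e$. Thus $*$ is an anti-involution of $B$ which permutes this basis, and its trace on $B$ is the number of fixed points in $X$.

On the other hand, $*$ permutes the simple factors of $B$, and those which it moves contribute nothing to the trace. Consider a factor $\M_n(\CC)$ which it preserves. As every automorphism of this algebra is inner, $*$ is given on it by $y\mapsto Py^tP^{-1}$ for some $P\in\GL_n(\CC)$. The identity $y^{**}=y$ forces $P^tP^{-1}$ to be a scalar, so $P^t=\pm P$. In the basis of matrix units, the trace of $*$ on this factor is
\[
\sum_{i,j}P_{ij}(P^{-1})_{ij}=\tr(P^tP^{-1})=\pm n\leq n.
\]
Summing over the factors gives the inequality.
\end{proof}

\section{Construction of the representations}\label{sec:construction}

By the Clifford correspondence, it suffices to describe $\Irr(S\mid\psi_\beta)$. If $r$ is even, then $S/\Ker\psi_\beta$ is generated by the abelian image of $C$ and the central image of $K^l$, so it is abelian. In that case $\Irr(S\mid\psi_\beta)$ consists of the one-dimensional extensions of $\psi_\beta$, which is the result of Shintani and Hill.

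For the rest of the paper $r\geq3$ is odd, so that $l=l'+1$. Recall that $d=q^{N(N-1)/2}$, and put
\[
H=(C\cap K^1)K^l,\qquad J=(C\cap K^1)K^{l'}.
\]
In \cite{SS} these groups are called $H^1_{\mathrm M}$ and $J^1_{\mathrm M}$. Since $H=K^1\cap CK^l$, Lemma~\ref{lem:centraliser} gives
\begin{equation}\label{eq:H}
H=\{g\in K^1\mid g\beta\equiv\beta g\bmod\mfp^l\}.
\end{equation}
The construction follows the chain $K^l\subseteq H\subseteq J\subseteq S\subseteq G_r$. We extend $\psi_\beta$ to a character $\theta$ of $H$, take the unique irreducible representation $\eta_\theta$ of $J$ containing $\theta$, extend this to $S$, and induce to $G_r$. The first two lemmas are the usual Heisenberg argument (cf.~\cite[8.3.3]{BF} and \cite[Section~4]{SS}). The third provides the extension to $S$.

\begin{lem}\label{lem:commutator}
Let $g\in K^1$. Then $[g,u]\in K^l$ for all $u\in K^{l'}$. Moreover, $\psi_\beta([g,u])=1$ for all $u\in K^{l'}$ if and only if $g\in H$.
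\end{lem}

\begin{proof}
Write $u=1+x$ with $x\in\mfp^{l'}\mfg_r$. Then $y=gxg^{-1}-x$ lies in $\mfp^l\mfg_r$, and $[g,u]=1+yu^{-1}=1+y$ because $l+l'=r$. Hence
\[
\psi_\beta([g,u])=\psi\bigl(\tr((g^{-1}\beta g-\beta)x)\bigr),
\]
and the last assertion follows from \eqref{eq:duality} and \eqref{eq:H}.
\end{proof}

\begin{lem}\label{lem:Heisenberg}
The set $\Irr(H\mid\psi_\beta)$ consists of one-dimensional extensions of $\psi_\beta$. For each such extension $\theta$ there is a unique $\eta_\theta\in\Irr(J\mid\theta)$, and $\dim\eta_\theta=d$.
\end{lem}

\begin{proof}
The group $Z=\Ker\psi_\beta$ is normal in $S$. Modulo $Z$, the group $H$ commutes with $K^{l'}$ by Lemma~\ref{lem:commutator}, and with $C$ because $C$ is abelian and stabilises $\psi_\beta$. Thus $H/Z$ is central in $S/Z$. An irreducible representation of $H$ or $J$ which contains $\psi_\beta$ is trivial on $Z$, so $H$ acts on it by scalars. This proves the first assertion.

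Let $\eta\in\Irr(J\mid\theta)$ have character $\chi$, so that $\chi=(\dim\eta)\theta$ on $H$. If $g\in J\setminus H$, then Lemma~\ref{lem:commutator} gives $u\in K^{l'}$ with $\psi_\beta([g,u])\neq1$. From $g=[g,u]\,ugu^{-1}$ we get $\chi(g)=\psi_\beta([g,u])\chi(g)$, so $\chi(g)=0$. As $\chi$ has norm $1$, it follows that $(\dim\eta)^2=[J:H]$, and that $\chi$ is determined by $\theta$.

Finally, $1+\varpi^{l'}x\mapsto\bar x$ is a surjective homomorphism $K^{l'}\to\mfg_1$. By \eqref{eq:H}, the preimage of the centraliser of $\bar\beta$ is $K^{l'}\cap H$. Since $J=HK^{l'}$, we obtain
\[
[J:H]=[K^{l'}:K^{l'}\cap H]=q^{N^2-N}=d^2.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:dimension}
Every $\rho\in\Irr(S\mid\psi_\beta)$ has dimension $d$, and is an extension of some $\eta_\theta$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:Heisenberg}, the restriction $\rho|_J$ contains some $\eta_\theta$. Hence $\dim\rho\geq d$, and it remains to prove equality.

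The anti-involution $*$ of Section~\ref{sec:regular} fixes $C$ pointwise, so it preserves $S=CK^{l'}$. It also preserves $\psi_\beta$, because $\tr(\beta x^*)=\tr((x\beta)^*)=\tr(\beta x)$. Choose a set $Y\subseteq C$ of representatives for $S/K^{l'}$ and a set $R\subseteq\mfo_r$ of representatives for $\F_q$. Let $\M_N(R)$ be the set of matrices with entries in $R$, and put
\[
x(c,m)=c+\varpi^{l'}T^{-1}m\qquad\text{for }c\in Y,\ m\in\M_N(R).
\]
The matrices $T^{-1}m$ form a set of representatives for $\mfg_r/\mfp\mfg_r$. So, by \eqref{eq:cosets}, the elements $x(c,m)$ are distinct and form a set $X$ of representatives for $S/K^l$. By \eqref{eq:star},
\[
x(c,m)^*=x(c,m^t).
\]
Of the $q^{N^2}$ matrices $m$, exactly $q^{N(N+1)/2}$ are symmetric. Thus $*$ permutes $X$ with $|X|/d$ fixed points, and Lemma~\ref{lem:FS} gives
\[
\sum_{\rho\in\Irr(S\mid\psi_\beta)}(\dim\rho)(\dim\rho-d)\ \leq\ |X|-d\cdot\frac{|X|}{d}=0.
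\]
No term on the left is negative, so every term is zero.
\end{proof}

We can now deduce \cite[Theorem~4.10]{SS}. There $\beta$ is taken in a particular parahoric subalgebra; here it may be any regular element.

\begin{thm}[Stasinski--Stevens]\label{thm:main}
Let $r\geq3$ be odd, let $\beta\in\mfg_r$ be regular, and let $C=C_{G_r}(\beta)$.
\begin{enumerate}
\item For every extension $\theta$ of $\psi_\beta$ to $H$, the representation $\eta_\theta$ extends to a representation $\hat\eta$ of $CK^{l'}$.
\item The members of $\Irr(G_r\mid\psi_\beta)$ are precisely the representations
\[
\pi(\theta,\hat\eta)=\Ind_{CK^{l'}}^{G_r}\hat\eta,
\]
where $\theta$ extends $\psi_\beta$ and $\hat\eta$ extends $\eta_\theta$.
\item If $\pi(\theta,\hat\eta)\cong\pi(\theta',\hat\eta')$, then $\theta=\theta'$ and $\hat\eta\cong\hat\eta'$.
\end{enumerate}
\end{thm}

\begin{proof}
Take any $\hat\eta\in\Irr(S\mid\eta_\theta)$. It contains $\psi_\beta$, so $\dim\hat\eta=d=\dim\eta_\theta$ by Lemmas~\ref{lem:Heisenberg} and~\ref{lem:dimension}. Hence $\hat\eta$ extends $\eta_\theta$, which proves (i).

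Every extension of an $\eta_\theta$ to $S$ is irreducible and contains $\psi_\beta$. By Lemma~\ref{lem:dimension}, these extensions exhaust $\Irr(S\mid\psi_\beta)$. The Clifford correspondence now gives (ii), and shows that $\pi(\theta,\hat\eta)$ determines $\hat\eta$. Since $\hat\eta|_H$ is a multiple of $\theta$, it also determines $\theta$, which proves (iii).
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The extension property can also be stated for $K^{l'}$. In this form it is proved in \cite{KOS} for $p\neq2$ and in \cite[Corollary~5.1]{SS} for all $p$, and it settles \cite[Conjecture~4.6.5]{Takase}.

\begin{cor}
For regular $\beta$, each $\sigma\in\Irr(K^{l'}\mid\psi_\beta)$ has an extension to $CK^{l'}$.
\end{cor}

\begin{proof}
Take $\rho\in\Irr(S\mid\sigma)$. By Lemma~\ref{lem:dimension}, its restriction to $J=HK^{l'}$ is some $\eta_\theta$, which is irreducible and on which $H$ acts by scalars. Hence $\rho|_{K^{l'}}$ is irreducible, and so equals $\sigma$.
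\end{proof}

The proof of Lemma~\ref{lem:dimension} also recovers the number and the dimension of the regular representations (cf.~\cite{KOS} and \cite[Section~5]{SS}). Let $C'$ be the centraliser in $G_{l'}$ of the image of $\beta$ in $\mfg_{l'}$, so that $S/K^{l'}\cong C'$ by Lemma~\ref{lem:centraliser}. Then $\Irr(G_r\mid\psi_\beta)$ has $[S:K^l]/d^2=q^N|C'|$ members, each of dimension $d\,[G_{l'}:C']$.

\end{document}
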